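\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newcommand{\SL}{\mathrm{SL}}\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SU}{\mathrm{SU}}\newcommand{\GU}{\mathrm{GU}}
\newcommand{\PSL}{\mathrm{PSL}}\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Sp}{\mathrm{Sp}}\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Alt}{\mathrm{Alt}}\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\GF}{\mathrm{GF}}\newcommand{\St}{\mathrm{St}}
\newcommand{\M}{\mathrm{M}}\newcommand{\J}{\mathrm{J}}
\newcommand{\Co}{\mathrm{Co}}\newcommand{\Fi}{\mathrm{Fi}}
\newcommand{\G}{\mathrm{G}}\newcommand{\F}{\mathrm{F}}\newcommand{\E}{\mathrm{E}}
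\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Quasisimple Beauville groups]{One generating triple suffices: quasisimple groups acting on Beauville surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A Beauville surface of unmixed type is a quotient $(\mathcal C_1\times\mathcal C_2)/G$ of a product of two curves of genus at least $2$. The finite group $G$ acts faithfully on each curve and freely on the product, and each map $\mathcal C_i\to\mathcal C_i/G$ is a cover of the projective line with three branch points. Catanese \cite{Cat} introduced these rigid surfaces. Bauer, Catanese and Grunewald \cite{BCG} showed that the groups which occur are the following.

\begin{definition}
A \emph{triple} in a group $G$ is an element $(x,y,z)$ of $G^3$ with $xyz=1$. It is \emph{generating} if $G=\langle x,y\rangle$, and \emph{hyperbolic} if $1/o(x)+1/o(y)+1/o(z)<1$. Two triples are \emph{disjoint} if no non-identity power of a member of one is conjugate to a power of a member of the other. A \emph{Beauville group} is a finite group with two disjoint hyperbolic generating triples.
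\end{definition}

They conjectured that $\Alt(5)$ is the only non-abelian finite simple group which is not a Beauville group. We give a shorter proof of the following stronger statement.

\begin{theorem}[Fairbairn, Magaard and Parker \cite{FMP}]\label{main}
A finite quasisimple group other than $\Alt(5)$ and $\SL_2(5)$ is a Beauville group.
\end{theorem}

The earlier work closest to ours is as follows.
\begin{itemize}
\item Fuertes and Gonz\'alez-Diez \cite{FG} settled the alternating groups. Fuertes and Jones \cite{FJ} settled $\PSL_2(q)$, $\SL_2(q)$, the Suzuki groups and the small Ree groups.
\item Garion, Larsen and Lubotzky \cite{GLL} proved the conjecture for all sufficiently large simple groups, by comparing a count of triples with the probability of generation. See also \cite{Gar}.
\item Guralnick and Malle \cite{GM2} proved it for all simple groups. They take one triple from \cite{GM1} and construct a second family by family.
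\item The proof in \cite{FMP} constructs both triples family by family. It uses explicit matrices in small rank and computer searches in many small groups.
\end{itemize}

Our main observation is that the second triple need not be constructed. If the first triple rules out at most half of the elements of the simple group, then the second can be chosen at random. Throughout, for a quasisimple group $G$ we write $Z=Z(G)$ and $S=G/Z$.

\begin{definition}
A generating triple of a quasisimple group $G$ is \emph{good} if its members have order prime to $|Z|$. Its \emph{density} is the proportion of elements of $S$ that have a non-identity power conjugate to a power of the image of one of its members.
\end{definition}

Put $\mathcal E=\{\PSL_3(3),\PSL_3(4),\PSU_4(2),\Sp_6(2),\M_{11},\M_{12}\}$, and write $\SL^+=\SL$ and $\SL^-=\SU$.

\begin{theorem}\label{one}
Let $G$ be quasisimple, with $S$ neither alternating nor isomorphic to any $\PSL_2(q)$. Suppose that $G$ has a good triple of density $\delta$, where
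\begin{enumerate}
\item $\delta\le 1/3$; or
\item $\delta\le1/2$ and $S\notin\mathcal E$; or
\item $\delta\le 7/12$ and $S\cong\PSL_4^\eps(q)$ with $q\ge4$.
\end{enumerate}
Then every non-trivial quotient of $G$ is a Beauville group.
\end{theorem}

The proof is a few lines of character theory combined with a bound of Menezes, Quick and Roney-Dougal \cite{MQR} on the probability of generation. That bound carries no information about element orders. The comparison is the one made in \cite{GLL}, but the triples that avoid a given one are so numerous that it now works in small groups too.

One triple remains to be found, and we are free to choose the easiest. For most classical groups and for $\E_7(q)$ we use Zsigmondy primes and Gow's theorem, as in \cite{FMP,GM2}. The congruence underlying Gow's theorem lets us treat the symplectic and odd-dimensional orthogonal groups together. For the other families of Lie type, apart from $\SL_2(q)$, the pigeonhole principle is enough.

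Section~\ref{prelim} collects the tools. Section~\ref{count} proves Theorem~\ref{one} and a counting lemma for the first triple. Sections~\ref{classical}, \ref{exceptional} and \ref{alt} treat the classical, exceptional and alternating groups. Section~\ref{small} applies the counting lemma to \textsc{Atlas} data for the sporadic groups and twenty small groups of Lie type, and Section~\ref{end} assembles the proof.

Like \cite{FMP}, we use the classification of finite simple groups and published lists of maximal subgroups, and we quote \cite{FJ} for $\SL_2(q)$ and $\PSL_2(q)$. We use no result of \cite{FMP} or \cite{GM2}, and from \cite{GM1} only the arithmetic and the subgroup lists in its Section~2. Some of the quoted sources rely on machine calculation, but no further computer work is needed.

\section{Preliminary results}\label{prelim}

For $m\ge3$, let $\Phi^*_m(\eps q)$ be the largest divisor of $(\eps q)^m-1$ that is prime to $(\eps q)^i-1$ for all $1\le i<m$. Its prime divisors are congruent to $1$ modulo $m$. If $m$ is odd, then $\Phi_m^*(-q)=\Phi^*_{2m}(q)$.

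\begin{lemma}[Zsigmondy, Hering; see {\cite[Lemma 2.1]{GM1}}]\label{zs}
Let $e\ge3$. Then $\Phi_e^*(q)>2e+1$ except as follows.
\begin{enumerate}
\item $\Phi^*_6(2)=1$.
\item $\Phi_e^*(q)=e+1$ for $q=2$, $e\in\{4,10,12,18\}$; for $q=3$, $e\in\{4,6\}$; and for $q=5$, $e=6$.
\item $\Phi_e^*(q)=2e+1$ for $q=2$, $e\in\{3,8,20\}$; and for $q=4$, $e\in\{3,6\}$.
\end{enumerate}
\end{lemma}

\begin{theorem}[\cite{GPPS}, in the form {\cite[Theorem 2.2]{GM1}}]\label{gpps}
Let $Q=p^a$, $d\ge3$ and $d/2<e\le d$. Let $M\le\GL_d(Q)=\GL(V)$ be irreducible and contain an element whose order divides $\Phi_e^*(Q)$ and exceeds $2e+1$. Then one of the following holds.
\begin{enumerate}
\item $M$ contains $\SL(V)$, $\SU(V)$, $\Sp(V)$ or $\Omega^{(\pm)}(V)$.
\item $M$ preserves an extension field structure of prime degree $f$ dividing $\gcd(d,e)$.
\item $M$ normalizes $\GL_d(p^b)$ for a proper divisor $b$ of $a$.
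\item Either $d=e=4$ and $M$ normalizes ${}^2\mathrm B_2(Q)$, or $e=6$ and $M$ normalizes one of $\G_2(Q)$ $(d=6,7)$, ${}^2\G_2(Q)$ $(d=7)$, $\PSU_3(Q)$ $(d=7,8)$, $\SL_2(Q^3)$ or $\Spin_7(Q)$ $(d=8)$, $\SL_3(Q^2)$ $(d=9)$.
\end{enumerate}
\end{theorem}

Let $P(S)$ be the proportion of pairs in $S\times S$ that generate $S$.

\begin{theorem}[{\cite[Theorem 1.1 and Table 1]{MQR}}]\label{mqr}
If $S$ is a non-abelian finite simple group with $P(S)\le 9/10$, then $S$ is alternating, or isomorphic to some $\PSL_2(q)$, or a member of $\mathcal E$.
\end{theorem}

For $X\subseteq G$ write $\chi(X)=\sum_{x\in X}\chi(x)$. By the formula of Frobenius, if $X_1,X_2,X_3$ are unions of conjugacy classes, then the number of triples in $X_1\times X_2\times X_3$ is
\begin{equation}\label{frob}
\frac1{|G|}\sum_{\chi\in\mathrm{Irr}(G)}\frac{\chi(X_1)\chi(X_2)\chi(X_3)}{\chi(1)}.
\end{equation}

The next lemma is Gow's argument \cite{Gow} with the signs retained.

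\begin{lemma}\label{gow}
Let $\mathbf G$ be a simple, simply connected algebraic group in characteristic $p$, and let $F$ be a Frobenius map such that $G=\mathbf G^F$ is quasisimple. Let $x,y\in G$ be regular semisimple and let $z\in G$ be semisimple and non-central. Then the number of triples in $x^G\times y^G\times z^G$ is $\mu|G|$, where $\mu$ is a $p$-integral rational number and $\mu\equiv1\pmod p$. In particular such triples exist.
\end{lemma}

\begin{proof}
By \eqref{frob},
\[
\mu=\sum_\chi\frac{\chi(x)}{|C_G(x)|}\cdot\frac{\chi(y)}{|C_G(y)|}\cdot\frac{|z^G|\chi(z)}{\chi(1)},
\]
and $|C_G(x)|$ and $|C_G(y)|$ are prime to $p$. Every irreducible character except the Steinberg character $\St$ lies in a $p$-block of full defect \cite[8.5]{Hum}. As $p$ divides $|z^G|$, the third factor for such a character is zero modulo a prime over $p$ \cite[Chapter 15]{Is}. So only $\St$ contributes.

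For a connected reductive $F$-stable subgroup $\mathbf H$, let $\epsilon_{\mathbf H}$ be $-1$ raised to its relative rank. The order formula gives $|\mathbf H^F|_{p'}\equiv\epsilon_{\mathbf H}\pmod p$. If $g$ is semisimple, then $\mathbf C=C_{\mathbf G}(g)$ is connected and $\St(g)=\epsilon_{\mathbf G}\epsilon_{\mathbf C}|C_G(g)|_p$ \cite[6.5.9]{Car}. Hence for $\chi=\St$ the three factors are congruent to $\epsilon_{\mathbf G}$, $\epsilon_{\mathbf G}$ and $1$.
\end{proof}

\begin{lemma}\label{dens}
Let $G$ be quasisimple and let $R\ne1$ be a subgroup whose non-identity elements all have the same centralizer $C$. The proportion of elements of $S$ with a non-identity power conjugate into the image of $R$ is at most $1/|N_G(R):C|$.
\end{lemma}

\begin{proof}
If a power of $g\in G$ lies in $tZ$ with $1\ne t\in R$, then $g$ centralizes $t$, so $g\in C$. The group $C$ has at most $|G:N_G(R)|$ conjugates.
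\end{proof}

The last lemma is essentially \cite[Lemma 4.2]{FJ}.

\begin{lemma}\label{lift}
Let $G$ be quasisimple with $S\not\cong\Alt(5)$. Suppose that $G$ has a good triple whose image in $S$ is disjoint from some generating triple of $S$. Then every non-trivial quotient of $G$ is a Beauville group.
\end{lemma}

\begin{proof}
The hypothesis passes to quotients, so it is enough to consider $G$. Lift the second triple to a triple in $G$. It generates $G$, because $G$ is perfect and $Z$ is central. A non-identity power of a member of the good triple has non-identity image in $S$, so the two triples are disjoint. Both are hyperbolic, since a non-hyperbolic triangle group is soluble or isomorphic to $\Alt(5)$.
\end{proof}

\section{Counting triples}\label{count}

\subsection{The second triple}
The character estimate in the following proof is the class function version of one used by Gowers \cite{Gowers}.

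\begin{proof}[Proof of Theorem~\ref{one}]
Let $X$ be the set of elements of $S$ not counted by the density, and put $\beta=1-\delta=|X|/|S|$. By Lemma~\ref{lift}, we need only a generating triple of $S$ in $X^3$.

Put $c_\chi=\chi(X)/|S|$. Then $c_1=\beta$, and orthogonality gives $\sum_{\chi\ne1}|c_\chi|^2=\beta-\beta^2\le1/4$. Hence $\sum_{\chi\ne1}|c_\chi|^3\le 1/8$. Let $d$ be the least degree of a non-trivial irreducible character of $S$. By \eqref{frob}, the number of triples in $X^3$ is
\[
|S|^2\sum_\chi \frac{c_\chi^3}{\chi(1)}\ \ge\ |S|^2\Bigl(\beta^3-\frac1{8d}\Bigr).
\]
It therefore suffices to show that
\begin{equation}\label{need}
\beta^3-\frac1{8d}>1-P(S).
\end{equation}
We have $d\ge6$, except that $d=5$ for $\PSU_4(2)$ \cite{HM}. Also $1-P(S)\le\sum_M 1/|S:M|$, where $M$ runs over representatives of the classes of maximal subgroups.

In case (ii), the left side of \eqref{need} is at least $1/8-1/48>1/10$, and Theorem~\ref{mqr} applies.

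In case (i) we may now assume that $S\in\mathcal E$. The left side is at least $8/27-1/40>1/4$, and the \textsc{Atlas} \cite{ATLAS} gives $\sum_M1/|S:M|<1/4$ for each of the six groups.

In case (iii) we have $d\ge51$ \cite{LaS}, so the left side exceeds $0.069$. By \cite[Tables 8.8--8.11]{BHR}, at most two classes of maximal subgroups have index less than $q^4$, and their index exceeds $q^3$. There are at most $8$ other classes if $q=4$, and at most $6q$ if $q\ge5$. So $1-P(S)\le 1/16$ if $q=4$, and $1-P(S)\le 8/q^3\le 0.064$ if $q\ge5$.
\end{proof}

\subsection{The first triple}

\begin{hypothesis}\label{hyp}
$G$ is quasisimple, $R\ne1$ is a cyclic subgroup of order prime to $|Z|$, and $C_G(t)=RZ$ whenever $1\ne t\in R$.
\end{hypothesis}

Assume this. Let $A$ be the set of conjugates of non-identity elements of $R$, and let $\mathcal M$ be a set of representatives, each containing $R$, for the classes of maximal overgroups of $R$. Define
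\[
N=N_G(R),\quad e=|N:RZ|,\quad e_M=|N_M(R):RZ|,\quad w=\sum_{M\in\mathcal M}\frac{(e/e_M)^2}{|G:M|}.
\]
Distinct conjugates of $R$ meet trivially, so
\[
k:=\frac{|G|}{|A|}=\frac{e|Z||R|}{|R|-1}.
\]
Let $a_\chi=\chi(A)/|A|$. These numbers are real, and $\sum_\chi a_\chi^2=k$ by orthogonality. Put
\[
\sigma=\sum_{a_\chi<0}\frac{|a_\chi|^3}{\chi(1)}.
\]
Finally, if $|R|$ is a prime $r$, let $\tau(H)$ denote the number of triples of elements of order $r$ in a group $H$. Parts (ii) and (iii) below are the usual comparison of structure constants, used for example in \cite{GM1}. Part (i) needs no characters.

\begin{lemma}\label{first}
Under Hypothesis~\ref{hyp}, each of the following implies that $G$ has a good triple of density at most $1/e$.
\begin{enumerate}
\item $\varphi(|R|)/(e|Z|)-1\ge w|R|$, where $\varphi$ is Euler's function.
\item $|R|$ is prime and $\sigma+kw<1$.
\item $|R|$ is prime and $\tau(G)/|S|>\sum_{M\in\mathcal M}\tau(M/Z)/|M/Z|$.
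\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{dens} it is enough to find a generating triple in $A^3$.

The hypothesis makes $R$ a Hall subgroup of $G$. So, by Sylow's theorem, a conjugate of $R$ that meets $M\in\mathcal M$ non-trivially is conjugate to $R$ in $M$. It follows that $|A\cap M|=(e/e_M)|M|/k$ and that $R$ lies in exactly $e/e_M$ conjugates of $M$. Let $A_0$ be the set of conjugates of generators of $R$. Summing over the maximal overgroups of $x$, we obtain
\begin{equation}\label{bad}
|\{t\in A\mid\langle x,t\rangle\ne G\}|\le w|A|\qquad\text{for all } x\in A_0.
\end{equation}

(i) Put $\kappa=\varphi(|R|)/(e|Z|)=|A_0|/|G:R|$. By the Cauchy--Schwarz inequality, at least $\kappa|A_0|$ ordered pairs of elements of $A_0$ lie in a common left coset of $R$. Hence at least $(\kappa-1)|A_0|$ pairs $(x,t)$ satisfy $x\in A_0$, $1\ne t\in R$ and $xt\in A_0$. The same holds for each of the $|G:N|$ conjugates of $R$. So for some $x\in A_0$ at least $(\kappa-1)|G:N|$ elements $t\in A$ have $xt\in A_0$. This number exceeds $w|A|=w(|R|-1)|G:N|$, and \eqref{bad} applies.

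(ii) Here $A_0=A$. By \eqref{frob},
\begin{equation}\label{tau}
\tau(G)=\frac{|A|^3}{|G|}\sum_\chi\frac{a_\chi^3}{\chi(1)}.
\end{equation}
Thus $\tau(G)\ge(1-\sigma)|A|^2/k$, while by \eqref{bad} at most $w|A|^2$ of these triples fail to generate.

(iii) The set $A$ maps injectively to $S$, and $M/Z$ has $|S|/|M/Z|$ conjugates.
\end{proof}

\section{Classical groups}\label{classical}

\subsection{The generic case}
Let $G$ be a group in Table~\ref{tcl} other than
\[
\SL_4^\pm(2),\ \SL_4^\pm(3),\ \SU_5(2),\ \SU_6(2),\ \Sp_6(2),\ \Sp_8(2),\ \Spin_7(3),\ \Spin_8^-(2).
\]
Let $V$ be its natural module, of dimension $d$ over $\GF(Q)$. If $G$ is unitary, then $Q=q^2$ and we put $\eps=-1$. Otherwise $Q=q$ and $\eps=1$. For the spin groups we identify an element of odd order with its image in $\Omega(V)$.

An element $g$ has \emph{type $m$} if its order is $\Phi_m^*(\eps q)$ and $\dim[V,g]=m$. When $m$ is odd and $G$ is symplectic or orthogonal, we require $\dim[V,g]=2m$ instead. Choose $x$ and $z$ as in Table~\ref{tcl}. In its last row $z$ is the product of elements of the two given types, acting on perpendicular subspaces.

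\begin{table}[ht]
\caption{The classes used in the classical groups}\label{tcl}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|}\hline
$G$&type of $x$&type of $z$&density at most\\\hline
$\SL_n^\pm(q)$, $n\ge4$&$n$&$n-1$&$\frac1n+\frac1{n-1}$\\
$\Sp_{2n}(q)$, $n\ge3$&$2n$&$2n-2$&$\frac1{2n}+\frac1{2n-2}$\\
$\Spin_{2n+1}(q)$, $n\ge3$, $q$ odd&$2n$&$2n-2$&$\frac1{2n}+\frac1{2n-2}$\\
$\Spin^-_{2n}(q)$, $n\ge4$&$2n$&$2n-2$&$\frac1n+\frac1{2n-2}$\\
$\Spin^+_{2n}(q)$, $n\ge5$ odd&$2n-2$&$n$&$\frac1{2n-2}+\frac1n$\\
$\Spin^+_{2n}(q)$, $n\ge6$ even&$2n-2$&$2n-4$ and $4$&$\frac1{2n-2}+\frac1{2n-4}+\frac14$\\\hline
\end{tabular}
\end{table}

Six groups over $\GF(2)$ need a different choice. In $\SL_7(2)$, $\Sp_{12}(2)$ and $\Spin^-_{12}(2)$ we take $z$ of type $5$. In $\SU_9(2)$ and $\SU_{10}(2)$ we take $z$ of type $7$. In $\SL_6(2)$ we take $x$ of type $5$, and $z$ of order $7$ with two non-isomorphic $3$-dimensional constituents.

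In every case $x$ is regular semisimple, and $x$ and $z$ have order prime to $|Z|$. All non-identity powers of an element $g$ of type $m$ have the same centralizer. Moreover $g$ is conjugate to $g^{\eps q}$, except that for $x\in\Spin^-_{2n}(q)$ we use only that $x$ is conjugate to $x^{q^2}$. Lemma~\ref{dens} now gives the last column of Table~\ref{tcl}. For the six modified groups it gives the bound $1/5+1/6$, since in $\SL_6(2)$ the element $z$ is conjugate to all its non-identity powers.

If $G=\Spin_{2n+1}(q)$, or $G=\Sp_{2n}(q)$ with $q$ even, let $L$ be a natural subgroup $\Spin_{2n}^-(q)$.

\begin{lemma}\label{gen}
A triple in $x^G\times x^G\times z^G$ generates $G$, unless $L$ is defined and the triple lies in a conjugate of $L$.
\end{lemma}

\begin{proof}
Let $H$ be the subgroup generated by the triple. It is generated by two conjugates of $x$, which have odd order. In $\Spin_{2n+1}(q)$, the only proper non-zero $x$-invariant subspaces are $C_V(x)$ and $[V,x]$, so if $H$ is reducible it lies in a conjugate of $L$. In the other groups, no proper non-zero $x$-invariant subspace has the same dimension as a $z$-invariant subspace. We may therefore assume that $H$ is irreducible and lies in a maximal subgroup $M$.

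By Lemma~\ref{zs}, a power of $x$ or $z$ satisfies the hypothesis of Theorem~\ref{gpps}, apart from some groups listed in the last paragraph of this proof. (In the unitary groups use the element of odd type.) Write $Q=p^a$. The order of this element is divisible by a prime divisor of $\Phi^*_{ae}(p)$, which excludes case (iii) of the theorem. In case (iv), $|M|$ shares a prime with $\Phi_m^*(Q)$ for only one $m>d/2$, namely $4$ or $6$, whereas in those dimensions $x$ and $z$ supply two such $m$.

Consider case (i). If $G=\SL_n(q)$, then one of $x,z$ has odd type greater than $n/2$, so $M$ is not symplectic or orthogonal. If $q$ is a square, one of them has even type greater than $n/2$, so $M$ is not unitary. The only other possibility is that $G$ is symplectic, $q$ is even and $M$ is orthogonal. As $x$ is irreducible, $M$ has minus type and $H$ lies in a conjugate of $L$.

Consider case (ii). The prime divisors of $o(x)$ exceed $f$, so $H$ acts linearly over $\GF(Q^f)$. Thus $f$ divides $d$, $\dim C_V(x)$ and $\dim C_V(z)$. This forces $f=2$, with $G$ symplectic or orthogonal of dimension $2n$. So $H$ acts as a subgroup of $\GU_n(q)$, or of a symplectic or orthogonal group of dimension $n$ over $\GF(q^2)$. An element of type $m\ge n$ with $m$ odd lies in none of these. One of even type $m>n$ requires $m\equiv2\pmod4$ in the first group and $m\equiv0\pmod 4$ in the others. Table~\ref{tcl} now gives a contradiction. For the two modified groups of dimension $12$, note instead that $31$ divides none of these orders.

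The groups not yet covered are $\SU_4(5)$ and $\Sp_6(3)$, together with $\Sp_d(2)$ and $\Spin^-_d(2)$ for $d\in\{10,12,20\}$, and $\Spin_d^+(2)$ for $d\in\{10,12,14,22\}$. Their maximal subgroups containing $x$ (or $z$, for $\SU_4(5)$) are listed in \cite[Lemmas 2.6 and 2.8--2.10]{GM1}. The irreducible ones not in cases (i) and (ii) have the following socles modulo $Z$.
\begin{center}
\begin{tabular}{|l|l|c|}\hline
$G$&socle&missing prime\\\hline
$\SU_4(5)$&$\Alt(7)$&$13$\\
$\Sp_6(3)$&$\PSL_2(13)$&$5$\\
$\Spin^-_{10}(2)$&$\Alt(12)$&$17$\\
$\Sp_{12}(2)$, $\Spin^-_{12}(2)$&$\Alt(13)$, $\Alt(14)$, $\PSL_2(13)$, $\PSL_2(25)$, $\PSL_3(3)$&$31$\\
$\Spin^+_{14}(2)$&$\Alt(16)$, $\PSL_2(13)$, $\G_2(3)$&$127$\\
$\Sp_{20}(2)$&$\PSL_2(41)$&$19$\\\hline
\end{tabular}
\end{center}
The last column gives a prime that divides $|H|$ but not the order of the maximal subgroup.
\end{proof}

\begin{proposition}\label{cl}
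$G$ has a good triple of density at most $1/2$, or at most $7/12$ if $G=\SL_4^\pm(q)$.
\end{proposition}

\begin{proof}
We need a generating triple in $x^G\times x^G\times z^G$. By Lemma~\ref{gow} this set contains $\mu|G|$ triples, where $\mu\equiv1\pmod p$. If $L$ is not defined, Lemma~\ref{gen} finishes the proof.

Suppose that $L$ is defined, so that $|N_G(L):L|=2$. The element $x$ lies in exactly one conjugate of $L$, since it preserves a unique hyperplane when $q$ is odd and a unique quadratic form with the given polarization when $q$ is even. That conjugate contains $C_G(x)$. It follows that $x^G\cap L$ is the union of two $L$-classes $C_1$ and $C_2$, which $N_G(L)$ interchanges. On the other hand $D=z^G\cap L$ is a single $L$-class, because its elements have odd order and have a $2$-dimensional fixed space on the natural module for $L$.

Apply Lemma~\ref{gow} to $L$. There are $\mu_i|L|$ triples in $C_1\times C_i\times D$, where $\mu_i\equiv1\pmod p$. By symmetry $L$ contains $2(\mu_1+\mu_2)|L|$ of our triples. By Lemma~\ref{gen} the number of generating triples is therefore
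\[
\mu|G|-|G:N_G(L)|\cdot2(\mu_1+\mu_2)|L|=(\mu-\mu_1-\mu_2)|G|.
\]
This is non-zero, since $\mu-\mu_1-\mu_2\equiv-1\pmod p$.
\end{proof}

\subsection{The groups $\Spin_8^+(q)$}

\begin{proposition}\label{d4}
If $q=p^a\ge4$, then $G=\Spin_8^+(q)$ has a good triple of density at most $5/12$.
\end{proposition}

\begin{proof}
Let $r$ be a prime divisor of $\Phi^*_{6a}(p)$, except that $r=31$ if $q=5$. Let $x$ have order $r$ and a $2$-dimensional fixed space on $V$. Since $\Phi_4^*(q)>5$ and its prime divisors are $1$ modulo $4$, it has a prime power divisor $s\ge13$. Choose $z$ of order $s$ with two non-isomorphic $4$-dimensional constituents on $V$. Both $x$ and $z$ are regular semisimple.

By Kleidman's list \cite{Kl} (or \cite[Table 8.50]{BHR}), a maximal subgroup with elements of orders $r$ and $s$ is the image, under an automorphism of $G$, of the stabilizer of a subspace of dimension at most $2$. An element of order $s$ in such a stabilizer has a $4$-dimensional fixed space, so it is not regular. Automorphisms preserve regularity. Hence every triple in $x^G\times x^G\times z^G$ generates $G$, and one exists by Lemma~\ref{gow}.

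Both $x$ and $z$ are conjugate to their inverses and to their $q$th powers. Applying Lemma~\ref{dens} to the subgroups of prime order in $\langle x\rangle$ and $\langle z\rangle$ bounds the density by $1/6+1/4$.
\end{proof}

\section{Exceptional groups and groups of rank two}\label{exceptional}

Each simply connected group $G$ in Table~\ref{tex} has a cyclic maximal torus $R\times Z$ in which every non-identity element of $R$ is regular. So Hypothesis~\ref{hyp} holds. The maximal overgroups of $R$ are taken from \cite[Tables 8.3--8.6 and 8.12--8.14]{BHR} in the first two rows. In the other rows they are taken from Weigel \cite{We}, as completed in \cite[Proposition 2.11]{GM1}. In the row for $\G_2(q)$, the sign is $\eps=-1$ if $q\equiv1\pmod3$ and $\eps=1$ otherwise.

\begin{table}[ht]
\caption{Tori with at most two maximal overgroups}\label{tex}
\small\renewcommand{\arraystretch}{1.25}
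\begin{tabular}{|l|c|c|l|}\hline
$G$&$|R|$&$e$&maximal overgroups\\\hline
$\SL_3^\eps(q)$, $\eps q\notin\{2,4,-2,-3,-5\}$&$(q^2+\eps q+1)/\gcd(3,q-\eps)$&3&$N$\\
$\Sp_4(q)$, $q\ge4$&$(q^2+1)/\gcd(2,q-1)$&4&$\SL_2(q^2).2$ (two if $2\mid q$)\\
${}^2\mathrm B_2(q)$, $q\ge32$&$q+\sqrt{2q}+1$&4&$N$\\
${}^2\G_2(q)$, $q\ge27$&$q+\sqrt{3q}+1$&6&$N$\\
$\G_2(q)$, $q\ge5$&$q^2+\eps q+1$&6&$\SL_3^\eps(q).2$ (two if $3\mid q$)\\
${}^3\mathrm D_4(q)$&$q^4-q^2+1$&4&$N$\\
${}^2\F_4(q)$, $q\ge8$&$q^2+q+1+(q+1)\sqrt{2q}$&12&$N$\\
$\F_4(q)$, $q\ge3$&$q^4-q^2+1$&12&${}^3\mathrm D_4(q).3$ (two if $2\mid q$)\\
$\E_6^\eps(q)$, $\eps q\ne-2$&$(q^6+\eps q^3+1)/\gcd(3,q-\eps)$&9&$\SL_3^\eps(q^3).3$\\
$\E_8(q)$&$\Phi_{30}(q)$&30&$N$\\\hline
\end{tabular}
\end{table}

\begin{proposition}\label{ex}
Every group in Table~\ref{tex} has a good triple of density at most $1/3$.
\end{proposition}

\begin{proof}
There are at most two maximal overgroups. Each contains $N$ and has index greater than $6|R|$, so $w|R|<1/3$. In every row $|Z|\le3\le e$ and $|R|>e|Z|+1$.

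The group $N/RZ$ acts semiregularly on $R\setminus\{1\}$, so every prime divisor of $|R|$ is $1$ modulo $e$. If $|R|$ is prime, then $\varphi(|R|)\ge e(|Z|+1)$. Otherwise $\varphi(|R|)\ge e(e+1)$. In both cases $\varphi(|R|)/(e|Z|)\ge4/3$, and Lemma~\ref{first}(i) applies.
\end{proof}

\begin{proposition}\label{e7}
The simply connected group $G=\E_7(q)$ has a good triple of density at most $1/18+1/14$.
\end{proposition}

\begin{proof}
Write $q=p^a$. Choose primes $r$ and $s$ dividing $\Phi^*_{18a}(p)$ and $\Phi^*_{14a}(p)$ respectively, and let $x$ and $z$ have these orders. The element $x$ is regular, with centralizer of order $(q+1)\Phi_{18}(q)$. Both elements are conjugate to their $q$th powers. By Lemmas~\ref{gow} and \ref{dens}, it suffices to show that no maximal subgroup $M$ of $S$ has order divisible by $rs$.

By \cite[Theorem 8]{LS} there are four possibilities.
\begin{enumerate}
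\item $M$ consists of the fixed points of a maximal closed $F$-stable subgroup of positive dimension. Among these, $r$ divides the order only for type $(q+1)\times{}^2\E_6(q)$, and then $s$ does not.
\item $M$ is a subfield subgroup. Then $r$ does not divide $|M|$.
\item $M$ is almost simple, with socle in \cite[Table 2]{LS}. No group there has both a prime divisor congruent to $1$ modulo $18$ and one congruent to $1$ modulo $14$.
\item $M$ is almost simple, and its socle has Lie type and untwisted rank at most $3$ over $\GF(p^b)$, where $p^b\le776$. As $r,s\ge19$, each of them would divide some $p^{bi}-1$ with $i\le6$. This forces $3\mid b$ and $7\mid b$, which is impossible.\qedhere
\end{enumerate}
\end{proof}

\section{Covers of $\Alt(n)$}\label{alt}

Here both triples can be written down. Permutations are multiplied from left to right. We use two known results.
\begin{itemize}
\item (Jones \cite{Jo}.) A primitive subgroup of $\Sym(n)$ containing a cycle with at least three fixed points contains $\Alt(n)$.
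\item (Serre \cite{Se}.) Suppose that a triple of elements of odd order generates a transitive subgroup of $\Alt(n)$, and that $\sum(\ell-1)=2n-2$, where $\ell$ runs over the cycle lengths of its three members. Then the product of their lifts of odd order to $2.\Alt(n)$ is $(-1)^{\sum(\ell^2-1)/8}$.
\end{itemize}
The overlapping cycles below, and the triple of type $(n,3,n)$, are adapted from \cite[Section 6]{FMP}.

\begin{lemma}\label{cyc}
Let $n\ge8$ and $k\in\{1,3,4\}$, and suppose that $m=n-k$ is odd. Then $\Alt(n)$ has a generating triple $T_k$ consisting of cycles of lengths $m$, $m$ and $2k+1$. If $k\ne1$, then $T_k$ lifts to a good triple of $2.\Alt(n)$.
\end{lemma}

\begin{proof}
Let $x=(1,2,\dots,m)$ and $y=(n,n-1,\dots,k+1)$. Then $xy=(1,\dots,k,n,n-1,\dots,m)$, and $\langle x,y\rangle$ is transitive.

Suppose that there are blocks of size $b$ with $1<b\le n/2$. The support of a cycle either lies in a block or is a union of blocks. As $m>n/2$, we find that $b$ divides $m$, and hence $k$. Then $b<2k+1$, so $b$ divides $2k+1$ as well, a contradiction. Jones's theorem now gives generation.

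The last statement follows from Serre's formula, since $(\ell^2-1)/8$ is even for $\ell=7$ and $\ell=9$.
\end{proof}

\begin{proposition}\label{an}
If $n\ge6$, then every quasisimple group with $S\cong\Alt(n)$ is a Beauville group.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lift} to the universal cover. A non-identity power of an $\ell$-cycle moves exactly $\ell$ points, and this shows disjointness when $n\ge9$.

For even $n\ge10$ use $T_3$ and $T_1$.

For odd $n\ge9$, the second triple is given by the generators $(1,2,\dots,n)$ and $(1,2,3)$, whose product is an $n$-cycle. If $n\ge11$, the first triple is $T_4$. If $n=9$, the first triple is given by $x=(1,\dots,7)$ and $y=(2,1,8)(4,3,9)$, for which $xy=(2,9,4,5,6,7,8)$. This triple lifts by Serre's formula. It generates a primitive group of degree $9$ which is generated by $7$-cycles, so $\PSL_2(8)$ or $\Alt(9)$. Elements of order $3$ in $\PSL_2(8)$ have no fixed points, so the group is $\Alt(9)$.

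For $n=6,7,8$, the second triple is given by the following $\{2,3\}$-elements. In each case the conjugates of $(1,2,3)$ under $\langle x,y\rangle$ generate $\Alt(n)$.
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
$n$&$x$&$y$&$xy$\\\hline
6&$(1,2,3)$&$(1,2,4,5)(3,6)$&$(1,4,5)(2,6,3)$\\
7&$(1,2,3)(4,5)(6,7)$&$(1,4,2,6)(3,5)$&$(1,6,7)(2,5)(3,4)$\\
8&$(1,2,3)(4,5)(6,7)$&$(1,4,2,6)(3,5,7,8)$&$(1,6,8,3,4,7)(2,5)$\\\hline
\end{tabular}
\end{center}
It remains to find, in the universal cover, a generating triple of elements of orders $5$ and $7$. For $n=8$ take $T_3$.

In $6.\Alt(7)$, let $a_\chi$ be the mean of $\chi$ on the elements of order $7$, and let $z$ have order $5$. The negative terms of $\sum_\chi a_\chi^2\chi(z)/\chi(1)$ come from two characters of degree $4$ and eight of degree $24$, each with $a_\chi^2\chi(z)=-1/4$ \cite{ATLAS}. So the sum is positive, and by \eqref{frob} there is a triple of orders $(7,7,5)$. It generates, since no proper subgroup of $\Alt(7)$ has order divisible by $35$.

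In $6.\Alt(6)$, an element $x$ of order $5$ satisfies $\sum_\chi\chi(x)^3/\chi(1)=25/6$, so there is a triple of conjugates of $x$. It does not lie in $\langle x\rangle$, where the only conjugates of $x$ are $x^{\pm1}$. The only other proper subgroup it could generate is $\SL_2(5)$. But a triple of elements of order $5$ in $\SL_2(5)$ consists of matrices of trace $2$, and so has a common fixed vector, as observed in \cite[Section 3]{FJ}.
\end{proof}

\section{Sporadic groups and exceptional covers}\label{small}

In this section $G$ is the universal cover of a group $S$ in Table~\ref{ta}, \ref{tb} or \ref{tc}, and $R$ is a Sylow $r$-subgroup. In each case $|R|=r$ and the image of $R$ is self-centralizing in $S$, so Hypothesis~\ref{hyp} holds.

The tables list the images in $S$ of the members of $\mathcal M$. A number in brackets is the number of classes. The data come from \cite{ATLAS}, from \cite{Wi,DLP} for the maximal subgroups of the larger sporadic groups, and from \cite[Proposition 2.11]{GM1} for ${}^2\E_6(2)$. In Tables~\ref{ta} and \ref{tb} we have $e_M=e$, except that $e_M$ is $2$ for $\PSL_2(25)$, $5$ for $2^5.\PSL_5(2)$, $4$ for $\PSL_2(16){:}2<\J_3$, and $3$ for $3^{3+3}{:}\PSL_3(3)$ and $3^6{:}\PSL_4(3)$.

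\begin{proposition}\label{sm}
Each of these groups $G$ has a good triple of density at most $1/3$.
\end{proposition}

\begin{proof}
As $e\ge3$ throughout, it is enough to verify one of the conditions of Lemma~\ref{first}.

In Table~\ref{ta} we have $Z=1$, $(r-1)/e\ge2$ and $wr<1$, so condition (i) holds. The closest cases are $\M_{11}$, with $wr=11/12$, and $\M_{24}$, with $wr=23/24+23/40320$. In all other rows $wr<1/5$.

\begin{table}[ht]
\caption{Groups with trivial multiplier}\label{ta}
\footnotesize
\begin{tabular}{|lccl|lccl|}\hline
$S$&$r$&$e$&overgroups&$S$&$r$&$e$&overgroups\\\hline
$\PSU_3(3)$&7&3&$\PSL_2(7)$&$\J_4$&43&14&$43{:}14$\\
$\PSU_5(2)$&11&5&$\PSL_2(11)$&$\Co_2$&23&11&$\M_{23}$\\
$\Sp_8(2)$&17&8&$\mathrm O_8^-(2)$, $\Sp_4(4){:}2$, $\PSL_2(17)$&$\Co_3$&23&11&$\M_{23}$\\
$\Omega_8^-(2)$&17&4&$\PSL_2(16){:}2$&He&17&8&$\Sp_4(4){:}2$\\
${}^2\F_4(2)'$&13&6&$\PSL_3(3){:}2$ [2], $\PSL_2(25)$&HN&19&9&$\PSU_3(8){:}3$\\
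$\M_{11}$&11&5&$\PSL_2(11)$&Ly&67&22&$67{:}22$\\
$\M_{23}$&23&11&$23{:}11$&Th&31&15&$2^5.\PSL_5(2)$, $31{:}15$\\
$\M_{24}$&23&11&$\M_{23}$, $\PSL_2(23)$&$\Fi_{23}$&23&11&$2^{11}.\M_{23}$, $\PSL_2(23)$\\
$\J_1$&19&6&$19{:}6$&$\mathbb M$&71&35&$\PSL_2(71)$\\\hline
\end{tabular}
\end{table}

For Table~\ref{tb} we use Brauer's theory of blocks of defect one \cite{Br}. It shows that $a_\chi=0$ if $r$ divides $\chi(1)$, that $a_\chi=\pm1$ is congruent to $\chi(1)$ modulo $r$ for the other non-exceptional characters, and that $a_\chi=\pm e/(r-1)$ for the exceptional ones. In particular $|a_\chi|\le1$.

Every character with $a_\chi<0$ has degree at least $D$, apart from those whose degrees $d_i$ are shown in parentheses. For ${}^2\E_6(2)$ the value of $D$ is the bound of \cite{LaS}. Since $\sum a_\chi^2=k$, we have
\[
\sigma\le \frac kD+\sum_i\frac1{d_i}.
\]
This gives $\sigma+kw<0.83$ in every row, so condition (ii) holds.

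\begin{table}[ht]
\caption{Covers for which small character degrees suffice}\label{tb}
\footnotesize
\begin{tabular}{|lccclcc|}\hline
$S$&$|Z|$&$r$&$e$&overgroups&$D$ $(d_i)$&$kw<$\\\hline
$\PSL_4(3)$&2&13&3&$3^3{:}\PSL_3(3)$ [2]&26&0.33\\
$\PSU_6(2)$&12&11&5&$\PSU_5(2)$, $\M_{22}$ [3]&120 $(21,21)$&0.11\\
$\Omega_7(3)$&6&13&6&$\PSL_4(3){:}2$, $\G_2(3)$ [2], $3^{3+3}{:}\PSL_3(3)$&78&0.32\\
$\mathrm P\Omega_8^+(3)$&4&13&6&$\Omega_7(3)$ [6], $3^6{:}\PSL_4(3)$ [3]&260&0.43\\
${}^2\mathrm B_2(8)$&4&13&4&$13{:}4$&35&0.04\\
$\G_2(3)$&3&13&6&$\PSL_3(3){:}2$ [2], $\PSL_2(13)$&64&0.11\\
$\G_2(4)$&2&13&6&$\PSU_3(4){:}2$, $\PSL_2(13)$&65 $(12)$&0.01\\
$\F_4(2)$&2&17&8&$\Sp_8(2)$ [2]&52&0.01\\
${}^2\E_6(2)$&12&19&9&$\PSU_3(8){:}3$&1536&0.01\\
HS&2&11&5&$\M_{22}$, $\M_{11}$ [2]&22&0.12\\
McL&3&11&5&$\M_{22}$ [2], $\M_{11}$&22&0.02\\
Suz&6&13&6&$\G_2(4)$, $\PSL_3(3){:}2$ [2], $\PSL_2(25)$&66 $(12,12)$&0.03\\
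$\Co_1$&2&23&11&$\Co_2$, $\Co_3$, $2^{11}{:}\M_{24}$&276&0.01\\
$\J_3$&3&17&8&$\PSL_2(16){:}2$, $\PSL_2(17)$&85&0.02\\
Ru&2&29&14&$\PSL_2(29)$&378 $(28,28)$&0.01\\
O'N&3&31&15&$\PSL_2(31)$ [2]&342&0.01\\
$\Fi_{22}$&6&13&6&$\Omega_7(3)$ [2], ${}^2\F_4(2)'$&78&0.01\\
$\Fi_{24}'$&3&29&14&$29{:}14$&783&0.01\\
$\mathbb B$&2&47&23&$47{:}23$&4371&0.01\\\hline
\end{tabular}
\end{table}

For Table~\ref{tc} we evaluate \eqref{tau} from the character tables of $G$ and of the overgroups. Only characters of degree prime to $r$ contribute. Three of the overgroups have the form $2^m{:}K$, with the $r$-elements acting fixed-point-freely on $2^m$, and for these $\tau(2^m{:}K)=2^{2m}\tau(K)$.

For example, let $S=\PSL_3(4)$. Summing over all $48$ central characters gives $\sum_\chi a_\chi^3/\chi(1)=329/240$, so
\[
\frac{\tau(G)}{|S|}=20160\cdot\Bigl(\frac27\Bigr)^3\cdot\frac1{48}\cdot\frac{329}{240}=\frac{94}7.
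\]
Each of the three classes of subgroups $\PSL_2(7)$ contributes $24/7$ to the right side of condition (iii). The table gives a lower bound for $\tau(G)/|S|$, followed by an upper bound for $\tau(M/Z)/|M/Z|$ for each overgroup. Condition (iii) holds in every row.
\end{proof}

\begin{table}[ht]
\caption{The remaining covers}\label{tc}
\footnotesize
\begin{tabular}{|lcccrll|}\hline
$S$&$|Z|$&$r$&$e$&$\tau(G)/|S|>$&overgroups&upper bounds\\\hline
$\PSL_3(4)$&48&7&3&13&$\PSL_2(7)$ [3]&4\\
$\PSU_3(5)$&3&7&3&805&$\Alt(7)$ [3]&52\\
$\PSU_4(2)$&2&5&4&68&$2^4{:}\Alt(5)$, $\Sym(6)$&52, 11\\
$\PSU_4(3)$&36&7&3&1577&$\PSL_3(4)$ [2], $\PSU_3(3)$, $\Alt(7)$ [4]&452, 114, 52\\
$\Sp_6(2)$&2&7&6&2490&$\Sym(8)$, $\PSU_3(3){:}2$,&226, 57,\\
&&&&&\quad $2^6{:}\PSL_3(2)$, $\PSL_2(8){:}3$&\quad 220, 15\\
$\Omega_8^+(2)$&4&7&6&175000&$\Sp_6(2)$ [3], $2^6{:}\Alt(8)$ [3], $\Alt(9)$ [3]&4371, 28892, 570\\
$\M_{12}$&2&11&5&237&$\M_{11}$ [2], $\PSL_2(11)$&34, 4\\
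$\M_{22}$&12&11&5&199&$\PSL_2(11)$&4\\
$\J_2$&2&7&6&659&$\PSU_3(3)$, $\PSL_3(2){:}2$&114, 2\\\hline
\end{tabular}
\end{table}

\section{Proof of Theorem~\ref{main}}\label{end}

\begin{proof}
Let $S$ be a non-abelian finite simple group other than $\Alt(5)$, whose only covers are $\Alt(5)$ and $\SL_2(5)$. We must show that every non-trivial quotient of the universal cover $G$ of $S$ is a Beauville group.

If $S$ is alternating, this is Proposition~\ref{an}. That includes $\PSL_2(9)$, $\Sp_4(2)'$ and $\PSL_4(2)$. If $S\cong\PSL_2(q)$ with $q>5$ and $q\ne9$, then $G=\SL_2(q)$, and both $G$ and $S$ are Beauville groups by \cite[Theorems 2.2 and 5.1]{FJ}. That includes $\PSL_3(2)$ and ${}^2\G_2(3)'$.

If $S$ appears in Section~\ref{small}, apply Proposition~\ref{sm} and Theorem~\ref{one}(i). This covers the sporadic groups, the Tits group, $\G_2(2)'\cong\PSU_3(3)$, $\mathrm{PSp}_4(3)\cong\PSU_4(2)$, and all remaining groups of Lie type with an exceptional Schur multiplier.

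By the classification of finite simple groups, in every other case $G$ is a simply connected group of Lie type to which one of Propositions~\ref{cl}, \ref{d4}, \ref{ex} and \ref{e7} applies. The only member of $\mathcal E$ among these is $\PSL_3(3)$, for which Proposition~\ref{ex} gives density at most $1/3$. The bound on the density exceeds $1/2$ only for $\SL_4^\pm(q)$ with $q\ge4$, where it is $7/12$. So Theorem~\ref{one} applies in every case.
\end{proof}

\end{document}
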